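\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\iu}{\mathrm{i}\mkern1mu}
\newcommand{\bI}{\mathbf I}
\newcommand{\bK}{\mathbf K}
\newcommand{\bP}{\mathbf P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cL}{\mathcal L}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Fourier expansions for non-unitary twists: a short proof]
{A short proof of the Fourier expansion of Laplace eigenfunctions with
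non-unitary twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fedosova, Pohl and Rowlett determined the Fourier expansion of every
vector-valued eigenfunction of the hyperbolic Laplacian that is periodic up to
an arbitrary endomorphism. We give a short proof of their theorem, including
the explicit constants at the resonant spectral parameters. A Jordan block of
size~$d$ is treated as a scalar in the ring~$\C[t]/(t^d)$, over which the
classical separation of variables goes through. The proof also shows that a
single $d$-dimensional space of coefficient matrices serves for all Fourier
terms, and that within this space the coefficients are unique.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A periodic eigenfunction of the hyperbolic Laplacian has a Fourier expansion in
terms of Bessel functions, and the proof takes only a few lines. An automorphic
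function with a twist is in general not periodic at a cusp: translation by one
period multiplies it by a matrix. If this matrix is not diagonalizable, then
the differential equations for the entries of the Fourier coefficients are
coupled. Fedosova, Pohl and Rowlett~\cite{FPR} solved these equations for all
twists and all spectral parameters, by a long calculation with matrix entries.
In this article we obtain their result by running the classical argument over a
different ring of scalars.

\subsection{Main results}
Let $\h=\{z=x+\iu y : y>0\}$ and $\Delta=-y^2(\partial_x^2+\partial_y^2)$. Let
$A$ be any endomorphism of a finite-dimensional complex vector space~$V$, let
$s\in\C$, and let $f\colon\h\to V$ be a smooth function with
\begin{equation}\label{eq:setup}
 \Delta f=s(1-s)f\qquad\text{and}\qquad f(z+1)=Af(z)\quad(z\in\h)\,.
\end{equation}
No growth condition is imposed. We write $N$ for a square matrix with ones on
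the superdiagonal and zeros elsewhere. By the Jordan normal form, and because
$\lambda N$ is conjugate to~$N$ for $\lambda\neq0$, we may choose a basis in
which $A$ becomes
\[
 J=\diag(J_1,\ldots,J_r)\,,
\]
where each block has the form $N$ or the form $\lambda(1+N)$ with
$\lambda\neq0$. Let $f=f_1\oplus\cdots\oplus f_r$ be the corresponding
decomposition. The following three statements are Proposition~1.1 and
Theorems~1.2 and~1.3 of~\cite{FPR}.

\begin{prop}[Nilpotent blocks]\label{prop:vanish}
If $J_j$ is nilpotent, then $f_j=0$.
\end{prop}

\begin{thm}[One block; coarse statement]\label{thm:coarse}
If $J=\lambda(1+N)$ is a single block of size~$d$ with $\lambda\neq0$, then
\begin{equation}\label{eq:expansion}
 f(x+\iu y)=\sum_{n\in\Z}J^x\hat f_n(y)e^{2\pi\iu nx}\,,
\end{equation}
where each entry of~$\hat f_n$ is a linear combination of the $2d$ explicit
functions $\bI(m,\tilde\alpha_n,\cdot,s)$ and $\bK(m,\tilde\alpha_n,\cdot,s)$,
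$0\leq m<d$.
\end{thm}

\begin{thm}[Arbitrary twists]\label{thm:general}
For any~$J$, the expansion~\eqref{eq:expansion} holds with
$J^x=\diag(J_1^x,\ldots,J_r^x)$ and
$\hat f_n=\hat f_{1,n}\oplus\cdots\oplus\hat f_{r,n}$. If $J_j$ is invertible,
then $\hat f_{j,n}$ is given by Theorem~\ref{thm:coarse}. Otherwise
$\hat f_{j,n}=0$, and $J_j^x$ may be defined arbitrarily.
\end{thm}

Here $\tilde\alpha_n=\pm(2\pi n-\iu\log\lambda)$. For $\tilde\alpha_n\neq0$, the
functions $\bI$ and~$\bK$ are built from derivatives of modified Bessel
functions, and for $\tilde\alpha_n=0$ from powers of~$y$ and~$\log y$. The main
theorem of~\cite{FPR} is a refinement of Theorem~\ref{thm:coarse} that also
specifies the linear combinations. We prove it, in a slightly sharper form, as
Theorem~\ref{thm:main}.

\subsection{Mathematical context}

\subsubsection{The classical case}
For $V=\C$ and $A=1$, integration by parts shows that $\hat f_n$ solves
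\begin{equation}\label{eq:classical}
 \cL w=(2\pi n)^2y^2w\,,\qquad\text{where}\quad
 \cL\coloneqq y^2\partial_y^2+s(1-s)\,.
\end{equation}
One then writes down two independent solutions and observes that the space of
solutions has dimension~$2$. Our proof has the same three steps.

\subsubsection{Previous results, and the sources of the method}
The blocks $\lambda(1+N)$ and the periodization by matrices of binomial
coefficients appear in the logarithmic $q$-expansions of Knopp and
Mason~\cite[Section~2.2]{KM}. Eisenstein series with non-unitary twists were
expanded by Deitmar and Monheim~\cite{DM} and, allowing Jordan blocks at the
cusps, by Fedosova and Pohl~\cite[Theorem~5.1]{FP}. Related Fourier terms occur
for the higher order Maass forms of Bruggeman and
Diamantis~\cite[Section~7]{BD}. The general theorem is due to~\cite{FPR}; see
also the recent survey~\cite[Theorem~4.2]{Pohl}. We know of no proof other than
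the original one.

From~\cite{FPR} we keep the reduction to one block, the periodization, and the
idea of differentiating the Bessel equation with respect to the frequency.
Evaluating a function at a Jordan block by its Taylor series is
standard~\cite[Chapter~1]{Higham}. The logarithmic solutions come from the
method of Frobenius~\cite{Frobenius}. Rings with nilpotent elements have been
used before to organize solutions of differential equations, for instance by
Stienstra~\cite{Stienstra}. Our contribution is to observe that the matrices in
the theorem of~\cite{FPR} all describe simple operations in one such ring, which
removes the need to calculate with them.

\subsection{Survey of the proof and organization of this article}
Section~\ref{sec:objects} recalls the definitions needed to state the refined
theorem. In Section~\ref{sec:reduction} we reduce to one block and identify
$\C^d$ with $R=\C[t]/(t^d)$, so that $J$ becomes the scalar~$\lambda e^t$. In
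Section~\ref{sec:periodization}, integration by parts
gives~\eqref{eq:classical} with $2\pi n$ replaced by an element of~$R$. In
Section~\ref{sec:solution} we insert this element into the classical solutions.
Two solutions that are independent modulo~$t$ form a basis over~$R$, and this
is the theorem.

Several parts of the original proof thereby drop out: the uniqueness lemma for
Fourier series with polynomial coefficients and the termwise differentiation
\cite[Lemmas~4.2 and~4.3]{FPR}, the conjugation to a band matrix by means of a
convolution identity for Stirling numbers~\cite[Section~5]{FPR}, and the two
commutation calculations~\cite[Propositions~6.5 and~8.6]{FPR}. The asymptotics
of $\bI$ and~$\bK$ as $y\to\infty$ are a separate result
\cite[Section~7]{FPR}, used there to show that all solutions have been found.
We neither need nor discuss them. We rely only on the convergence of Fourier
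series of smooth functions, existence and uniqueness for linear ordinary
differential equations, and the two identities~\eqref{eq:bessel} below.

\section{Essential objects and the refined statement}\label{sec:objects}

All objects in this section are those of~\cite[Section~2]{FPR}, in condensed
notation. Let $J=\lambda(1+N)$ be of size~$d$, with $\lambda\neq0$.

\subsection{Logarithms and branch cuts}
We fix $\mu\in\C$ with $e^\mu=\lambda$, and a cut plane
$\C_\omega\coloneqq\C\setminus\omega\R_{\geq0}$ with
$\omega\in\C\setminus\R_{\geq0}$. (In~\cite{FPR}, $\mu$ is determined
by~$\omega$; we allow any choice.) For $x\in\R$ and $n\in\Z$ let
\[
 J^x\coloneqq e^{\mu x}\sum_{p=0}^{d-1}\binom xp N^p\,,\qquad
 \alpha_n\coloneqq2\pi n-\iu\mu\,,\qquad
 \tilde\alpha_n\coloneqq(-1)^{\eps_n}\alpha_n\,,
\]
where $\eps_n\in\{0,1\}$ is any value for which
$\tilde\alpha_n\in\C_\omega\cup\{0\}$.

\subsection{The functions $\bI$ and $\bK$ for $\alpha\neq0$}
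Let $\nu\coloneqq s-\frac12$, and let $I_\nu$ and~$K_\nu$ be the modified Bessel
functions, continued analytically from $\R_{>0}$ to~$\C_\omega$. For every
$\nu\in\C$ and $\Psi\in\{I_\nu,K_\nu\}$ we have
\begin{equation}\label{eq:bessel}
 \zeta^2\Psi''+\zeta\Psi'=(\zeta^2+\nu^2)\Psi\qquad\text{and}\qquad
 K_\nu I_\nu'-K_\nu'I_\nu=1/\zeta
\end{equation}
at each $\zeta>0$ by~\cite[10.25.1 and~10.28.2]{DLMF}, and hence at each
$\zeta\in\C_\omega$. For $0\leq m<d$, $\alpha\in\C_\omega$ and $y>0$ let
\[
 \bI(m,\alpha,y,s)\coloneqq
 \iu^{-m}\partial_\alpha^m\bigl(y^{\frac12}I_\nu(\alpha y)\bigr)\,,\qquad
 \bK(m,\alpha,y,s)\coloneqq
 \iu^{-m}\partial_\alpha^m\bigl(y^{\frac12}K_\nu(\alpha y)\bigr)\,.
\]

\subsection{The functions $\bI$ and $\bK$ for $\alpha=0$}\label{sec:defzero}
These involve three families of constants, which will be used only in
Lemma~\ref{lem:closed}. We write $\ell\in\N_0$ as $\ell=2h+\delta$ with
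$\delta\in\{0,1\}$. Whenever the denominator is nonzero, let
\[
 \fp(\ell,s)\coloneqq\frac{(-1)^h\,\ell!}{\prod_{i=1}^h2i(2i+2s-1)}\,.
\]
If $s=\frac12-k$ with $k\in\N_0$, let moreover
\begin{align}
 \fq(\delta,s)&\coloneqq
 \begin{cases}
  1&\text{if $k=0$}\,,\\
  (1-2k-2\delta)\,\fp(2k-2+\delta,s)&\text{if $k\geq1$}\,,
 \end{cases}\label{eq:qstart}\\
 \fq(\ell,s)&\coloneqq-\frac{(2k+\ell)(2k+\ell-1)}{4h(k+h)}\,\fq(\ell-2,s)
 \qquad(\ell\geq2)\,,\label{eq:qrec}\\
 \fr(\ell,s)&\coloneqq-\sum_{i=1}^h\frac{k+2i}{2i(k+i)}
 \left\{\frac{\prod_{a=2i+\delta+1}^{\ell}(2k+a)}
 {(-4)^{h-i}\prod_{a=i+1}^ha(k+a)}\,\fq(2i+\delta,s)\right\}\,.\label{eq:r}
\end{align}
Let $0\leq m<d$ and $j=\lfloor m/2\rfloor$. If $s=\frac12-k$ with
$k\in\{0,\ldots,j\}$, then
\[
 \bI(m,0,y,s)\coloneqq\bigl(\fq(m-2k,s)\log y+\fr(m-2k,s)\bigr)y^{s+2j}\,.
\]
For all other~$s$, let $\bI(m,0,y,s)\coloneqq\fp(m,s)y^{s+2j}$. Finally,
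\[
 \bK(m,0,y,s)\coloneqq
 \begin{cases}
  \bI(m,0,y,1-s)&\text{if $s\neq\frac12$}\,,\\
  \fp(m,\frac12)\,y^{\frac12+2j}&\text{if $s=\frac12$}\,.
 \end{cases}
\]

\subsection{Matrices of coefficients}
The signed Stirling numbers $\sigma(p,m)$ of the first kind are defined by
$p!\binom xp=\sum_m\sigma(p,m)x^m$. The Stirling matrix and the sign matrix are
\[
 U\coloneqq\left(\frac{\sigma(d-i,d-j)}{(d-i)!}\right)_{i,j=1}^d
 \qquad\text{and}\qquad
 S\coloneqq\diag\bigl((-1)^{d-1},\ldots,-1,1\bigr)\,.
\]
For $(c_{ij})\in\C^{d\times d}$ we abbreviate
$c^*_{ij}\coloneqq\frac{(d-j)!}{(d-i)!}\,c_{ij}$. The spaces $\Coeff_{1;d}$ and
$\Coeff_{0;d}$ consist of the matrices that satisfy, for all admissible indices,
\begin{alignat*}{3}
 &\Coeff_{1;d}\colon&\quad&c^*_{i,i+p}=c^*_{1,1+p}\,,&\qquad
 &c_{ij}=0\ \text{ for $j<i$}\,,\\
 &\Coeff_{0;d}\colon&&c^*_{i+2k,j+2k}=c^*_{ij}\,,&
 &c_{ij}=0\ \text{ for $j\leq2\lfloor(i-1)/2\rfloor$}\,.
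\end{alignat*}
(In~\cite{FPR}, the quotients of factorials are written out as products.) The
conditions in the first line imply those in the second, so
$\Coeff_{1;d}\subseteq\Coeff_{0;d}$.

\subsection{Refined statement of Theorem~\ref{thm:coarse}}
For $n\in\Z$ let
\[
 \bP_{I,n}(y)\coloneqq
 \begin{pmatrix}\bI(d-1,\tilde\alpha_n,y,s)\\\vdots\\
 \bI(0,\tilde\alpha_n,y,s)\end{pmatrix}\,,\qquad
 \bP_{K,n}(y)\coloneqq
 \begin{pmatrix}\bK(d-1,\tilde\alpha_n,y,s)\\\vdots\\
 \bK(0,\tilde\alpha_n,y,s)\end{pmatrix}\,.
\]

\begin{thm}[One block; refined statement]\label{thm:main}
Let $s\in\C$, and let $f\colon\h\to\C^d$ be a smooth solution
of~\eqref{eq:setup} with $A=J=\lambda(1+N)$, $\lambda\neq0$. Then $f$ has an
absolutely and locally uniformly convergent expansion~\eqref{eq:expansion}, and
for each $n\in\Z$ there are unique $C_n,D_n\in\Coeff_{1;d}$ such that
\begin{equation}\label{eq:main}
 \hat f_n=UC_nS^{\eps_n}\bP_{I,n}+UD_nS^{\eps_n}\bP_{K,n}\,.
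\end{equation}
\end{thm}

Theorem~2.5 of~\cite{FPR} asserts~\eqref{eq:main} with
$C_n,D_n\in\Coeff_{1;d}$ if $\alpha_n\neq0$, and with $C_n,D_n$ in the larger
space $\Coeff_{0;d}$ if $\alpha_n=0$. It is therefore contained in
Theorem~\ref{thm:main}.

\section{Reduction to a scalar problem}\label{sec:reduction}

\begin{proof}[Proof of Proposition~\ref{prop:vanish}, and of
Theorem~\ref{thm:general} assuming Theorem~\ref{thm:main}]
Each $f_j$ satisfies~\eqref{eq:setup} with $A=J_j$. If $J_j^k=0$, then
$f_j(z)=J_j^kf_j(z-k)=0$. Theorem~\ref{thm:main}, which includes
Theorem~\ref{thm:coarse}, applies to the other blocks.
\end{proof}

From now on we are in the setting of Theorem~\ref{thm:main}. We work in the
commutative algebra $R\coloneqq\C[N]$ and put
\[
 t\coloneqq\log(1+N)=N-\tfrac12N^2+\cdots\in R\,.
\]
Since $t$ is $N$ times a unit, we have $t^d=0$, and $1,t,\ldots,t^{d-1}$ is a
basis of~$R$. Thus $R\cong\C[t]/(t^d)$, and we have two linear isomorphisms
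$\C^d\to R$, namely
\[
 \iota(v)\coloneqq\sum_{i=1}^dv_iN^{d-i}\qquad\text{and}\qquad
 [v]\coloneqq\sum_{i=1}^dv_i\frac{t^{d-i}}{(d-i)!}\,.
\]
For $a\in R$ let $M_a$ be the matrix defined by $[M_av]=a[v]$.

\begin{lemma}\label{lem:dictionary}
The following hold for all $v\in\C^d$ and $x\in\R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\iota(Jv)=e^{\mu+t}\iota(v)$ and $\iota(J^xv)=e^{(\mu+t)x}\iota(v)$.
\item $\iota(Uv)=[v]$.
\item The map $a\mapsto M_a$ is a bijection from $R$ onto $\Coeff_{1;d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The binomial series reads $e^{xt}=\sum_p\binom xpN^p$. Together with
$\iota(Nv)=N\iota(v)$, it gives~(i). Its coefficient of~$x^m$ is
$t^m/m!=\sum_p\sigma(p,m)N^p/p!$, which is~(ii). If $a=\sum_pa_pt^p$, then
\[
 a\,\frac{t^{d-j}}{(d-j)!}
 =\sum_{i\leq j}a_{j-i}\frac{(d-i)!}{(d-j)!}\cdot\frac{t^{d-i}}{(d-i)!}\,.
\]
So $M_a$ is the upper triangular matrix with $c^*_{ij}=a_{j-i}$, which
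gives~(iii).
\end{proof}

We identify $\C^d$ with~$R$ by means of~$\iota$. Then $f$ is an $R$-valued
eigenfunction with the scalar twist $f(z+1)=e^{\mu+t}f(z)$.

\section{Periodization and the differential equation}\label{sec:periodization}

Let $\beta_n\coloneqq\alpha_n-\iu t\in R$, so that $J^xe^{2\pi\iu nx}$ acts as
multiplication by~$e^{\iu\beta_nx}$.

\begin{prop}\label{prop:ode}
The expansion~\eqref{eq:expansion} holds, with absolute and locally uniform
convergence, and $\hat f_n\colon\R_{>0}\to R$ is a solution of
\begin{equation}\label{eq:ode}
 \cL w=\beta_n^2y^2w\,.
\end{equation}
\end{prop}

\begin{proof}
The function $e^{-(\mu+t)x}f$ is smooth and $1$-periodic in~$x$, so its Fourier
series converges to it absolutely and locally uniformly. This
gives~\eqref{eq:expansion} with
\[
 \hat f_n(y)=\int_0^1e^{-\iu\beta_nx}f(x+\iu y)\,dx\,.
\]
The eigenvalue equation says that $\cL f=-y^2\partial_x^2f$. Differentiating
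under the integral sign and integrating by parts twice, we obtain
\[
 \cL\hat f_n=-y^2\int_0^1e^{-\iu\beta_nx}\,\partial_x^2f\,dx
 =\beta_n^2y^2\hat f_n\,.
\]
The boundary terms cancel because $e^{-\iu\beta_nx}f$ and
$e^{-\iu\beta_nx}\partial_xf$ are $1$-periodic.
\end{proof}

\section{Solution of the differential equation}\label{sec:solution}

We fix $n\in\Z$, put $\tau\coloneqq(-1)^{\eps_n}t$, and let
\begin{equation}\label{eq:u}
 u_I\coloneqq\bigl[S^{\eps_n}\bP_{I,n}\bigr]
 =\sum_{m=0}^{d-1}\bI(m,\tilde\alpha_n,\cdot,s)\frac{\tau^m}{m!}\,.
\end{equation}
We define $u_K$ in the same way, with $\bK$ in place of~$\bI$.

\subsection{Particular solutions}

\begin{prop}\label{prop:particular}
The functions $u_I$ and $u_K$ solve~\eqref{eq:ode}, and their coefficients
of~$t^0$ are linearly independent over~$\C$.
\end{prop}

\begin{proof}[Proof for $\alpha_n\neq0$]
Let $g(\alpha,y)\coloneqq y^{1/2}\Psi(\alpha y)$ with $\Psi\in\{I_\nu,K_\nu\}$.
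Writing $\zeta=\alpha y$ and using $s(1-s)=\frac14-\nu^2$
and~\eqref{eq:bessel}, we find
\begin{equation}\label{eq:scalar}
 \cL g=y^{\frac12}\bigl(\zeta^2\Psi''(\zeta)+\zeta\Psi'(\zeta)
 -\nu^2\Psi(\zeta)\bigr)=\alpha^2y^2g\,.
\end{equation}
We substitute $\alpha=\tilde\alpha_n-\iu\tau=\pm\beta_n$ by Taylor expansion,
that is, we apply the map
\[
 G\longmapsto\sum_{m=0}^{d-1}(\partial_\alpha^mG)(\tilde\alpha_n,y)\,
 \frac{(-\iu\tau)^m}{m!}\,.
\]
This map commutes with~$\cL$, and it is multiplicative because $\tau^d=0$. It
sends $\alpha^2y^2$ to~$\beta_n^2y^2$, and $g$ to $u_I$ or~$u_K$. Hence it
turns~\eqref{eq:scalar} into~\eqref{eq:ode}. The coefficients of~$t^0$ are
$y^{1/2}I_\nu(\tilde\alpha_ny)$ and $y^{1/2}K_\nu(\tilde\alpha_ny)$. They are
independent because the Wronskian in~\eqref{eq:bessel} does not vanish.
\end{proof}

For the case $\alpha_n=0$ we first bring the definitions of
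Section~\ref{sec:defzero} into closed form. Let $\chi(a)\coloneqq a(a+2s-1)$,
so that
\begin{equation}\label{eq:euler}
 \cL y^{s+a}=\chi(a)y^{s+a}\,,\qquad
 \cL(y^{s+a}\log y)=\bigl(\chi(a)\log y+\chi'(a)\bigr)y^{s+a}\,.
\end{equation}
For $j\geq1$ let $\kappa_j\coloneqq\chi(2j)$, unless this number vanishes. In
that case $s=\frac12-j$, and we let $\kappa_j\coloneqq\chi'(2j)=2j$. For
$j\geq0$ let
\[
 \Lambda_j\coloneqq
 \begin{cases}
  \displaystyle\log y-\sum_{i=k+1}^j\frac{\chi'(2i)}{\chi(2i)}
  &\text{if $s=\frac12-k$ with $k\in\{0,\ldots,j\}$}\,,\\
  1&\text{otherwise}\,,
 \end{cases}
\]
and let $\varphi_j\coloneqq y^{s+2j}\Lambda_j/(\kappa_1\cdots\kappa_j)$.

\begin{lemma}\label{lem:closed}
For $0\leq m<d$ and $j=\lfloor m/2\rfloor$ we have
$\bI(m,0,\cdot,s)=(-1)^jm!\,\varphi_j$. For $s=\frac12$, the same formula with
$\Lambda_j$ replaced by~$1$ gives $\bK(m,0,\cdot,\frac12)$.
\end{lemma}

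\begin{proof}
The number $\gamma_m\coloneqq(-1)^jm!/(\kappa_1\cdots\kappa_j)$ equals
$\fp(m,s)$ whenever the latter is defined. This settles the cases without
logarithm. Now let $s=\frac12-k$ with $k\in\N_0$. We have $\gamma_0=\gamma_1=1$
and $\gamma_m=-m(m-1)\gamma_{m-2}/\kappa_j$. Since $\kappa_k=2k$ for $k\geq1$
and $\kappa_{k+h}=4h(k+h)$ for $h\geq1$, comparison with \eqref{eq:qstart}
and~\eqref{eq:qrec} gives $\fq(\ell,s)=\gamma_{2k+\ell}$. In~\eqref{eq:r}, the
expression in braces equals $\fq(\ell,s)$, by $h-i$ applications
of~\eqref{eq:qrec}, and the fraction in front of it is
$\chi'(2k+2i)/\chi(2k+2i)$. Hence
$\fq(m-2k,s)\log y+\fr(m-2k,s)=\gamma_m\Lambda_j$ for $j\geq k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:particular} for $\alpha_n=0$]
By~\eqref{eq:euler}, with $k$ as in the definition of~$\Lambda_j$,
\[
 y^{-s-2j}\cL\bigl(y^{s+2j}\Lambda_j\bigr)=
 \begin{cases}
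  \chi(2j)&\text{if $\Lambda_j=1$}\,,\\
  \chi'(2j)&\text{if $j=k$}\,,\\
  \chi(2j)\Lambda_j+\chi'(2j)&\text{if $j>k$}\,.
 \end{cases}
\]
For $j\geq1$ this is $\kappa_j\Lambda_{j-1}$ in each case. For $j=0$ it
vanishes, since $\chi(0)=0$, and $\chi'(0)=0$ if $k=0$. Thus $\cL\varphi_0=0$
and $\cL\varphi_j=y^2\varphi_{j-1}$. Now $\beta_n^2=-t^2=-\tau^2$, so
\eqref{eq:u} and Lemma~\ref{lem:closed} give the finite sum
\[
 u_I=(1+\tau)\sum_{j\geq0}\varphi_j\,\beta_n^{2j}\,.
\]
It follows that $\cL u_I=\beta_n^2y^2u_I$. The function~$u_K$ is treated in the
same way: if $s\neq\frac12$ we replace $s$ by~$1-s$, which does not
change~$\cL$, and if $s=\frac12$ we replace every $\Lambda_j$ by~$1$, so that
only the first case occurs. The coefficients of~$t^0$ are $y^s$ and~$y^{1-s}$
if $s\neq\frac12$, and $y^{1/2}\log y$ and~$y^{1/2}$ if $s=\frac12$. Both pairs
are independent.
\end{proof}

\subsection{Space of all solutions}

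\begin{prop}\label{prop:all}
The map $(a,b)\mapsto au_I+bu_K$ is a bijection from $R^2$ onto the space of
solutions $w\colon\R_{>0}\to R$ of~\eqref{eq:ode}.
\end{prop}

\begin{proof}
The map is $\C$-linear, and its values are solutions because $R$ is
commutative. Both spaces have complex dimension~$2d$, since \eqref{eq:ode} is a
linear system of $d$ second order equations without singular points
on~$\R_{>0}$. So it suffices to prove injectivity. Given $(a,b)\neq(0,0)$, let
$t^m$ be the lowest power of~$t$ that occurs in $a$ or~$b$, with coefficients
$a_m$ and~$b_m$. The coefficient of~$t^m$ in $au_I+bu_K$ is
\[
 a_m\bI(0,\tilde\alpha_n,\cdot,s)+b_m\bK(0,\tilde\alpha_n,\cdot,s)\,,
\]
which is not the zero function by Proposition~\ref{prop:particular}.
\end{proof}

\subsection{Endgame}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:ode} and~\ref{prop:all}, the
expansion~\eqref{eq:expansion} holds, and $\iota(\hat f_n)=au_I+bu_K$ for a
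unique pair $(a,b)\in R^2$. By Lemma~\ref{lem:dictionary}(ii),
\[
 au_I+bu_K
 =\iota\bigl(UM_aS^{\eps_n}\bP_{I,n}+UM_bS^{\eps_n}\bP_{K,n}\bigr)\,.
\]
By Lemma~\ref{lem:dictionary}(iii), $(C_n,D_n)=(M_a,M_b)$ is therefore the
unique pair in $\Coeff_{1;d}$ that satisfies~\eqref{eq:main}.
\end{proof}

\begin{remark}
The space $\Coeff_{1;d}$ cannot be reduced further: for every solution~$w$
of~\eqref{eq:ode}, the function $e^{\iu\beta_nx}w(y)$
satisfies~\eqref{eq:setup}, so every pair $(C_n,D_n)$ occurs. The space
$\Coeff_{0;d}$, on the other hand, may contain matrices that do not yield
solutions. For $d=3$ it contains the matrix~$C$ whose only nonzero entry is
$c_{21}=1$. If $\alpha_n=0$, then $w=[C\bP_{I,n}]=-2\varphi_1t$ satisfies
$\cL w=-2y^2\varphi_0t\neq0$, whereas $\beta_n^2w=0$. Thus the set described
in~\cite[Proposition~6.5]{FPR} contains the space of solutions but can be
strictly larger. This does not affect the validity
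of~\cite[Theorem~2.5]{FPR}.
\end{remark}

\end{document}
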